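# Sharp Lyapunov Exponent Laws for the Fifth and Seventh Order Terms in a Generalized Hénon-Heiles Potential

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the generalized Hénon-Heiles (GHH) system suggest that chaos grows with the energy $E$, falls with the fifth-order parameter $\delta$, and grows with the seventh-order parameter $\alpha$. We replace these observations by proved asymptotic laws for $\Lambda$, the supremum of the maximal Lyapunov exponent over all orbits in the potential well.

At low energy, the simulated Hamiltonian has $\Lambda\sim\sqrt{2\delta(7-12\delta)}\,E$ for $0<\delta<7/12$, and $\Lambda\sim\sqrt{(7+6\delta)(14+51\delta+25\alpha)/6}\,E^{3/2}$ for $\delta=0$ or $\delta>7/12$. So the fifth-order term first destabilizes the motion and only then regularizes it. For the version of the potential with a rotationally symmetric quartic part, we also treat every energy below the rim of the well. There $\Lambda$ has exact order $\sqrt{\delta+\alpha}/\delta$ for large $\delta$ and $\alpha\ll\delta^2$, and we find the limiting coefficient.

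## 1 Introduction

Hénon and Heiles [6] introduced their cubic potential to test whether stellar orbits in an axisymmetric galaxy conserve a third integral. The potential is a truncated Taylor series, so one may ask what the discarded terms do. Verhulst [12] kept the quartic terms. Fifth-order terms were added in [4], seventh-order terms in [5], and the two were given separate parameters $\delta$ and $\alpha$ in [13].

Madhukara [8] computed Poincaré sections and Lyapunov exponents for sixteen pairs $(\alpha,\delta)$ and reported three trends. Chaos increases toward the escape energy, decreases with $\delta$, and increases with $\alpha$. The first two were also seen in [4] for $\alpha=0$. All of this evidence is numerical.

The closest analytical work concerns periodic orbits. Normal forms describe the short periodic orbits at the 1:1 resonance [3, 12], Brack, Meier and Tanaka [2] expand their actions for the classical system, and Llibre, Saeed and Zotos [7] obtain periodic orbits of a seventh-order potential by averaging. An unstable periodic orbit only bounds the instability from below. To show that a term regularizes the motion, one needs an upper bound for every orbit, including those in chaotic layers.

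In this paper we prove such upper bounds, together with matching lower bounds. Theorem 1 covers the whole parameter quadrant at low energy. Theorem 2 covers energies as close to the threshold as we please, at large $\delta$, for one of the two sign conventions in use. Together they give the three trends exact rates, and they show that the second and third are not monotone laws. We use classical tools, namely normal forms and the pendulum reduction at a resonance [1], and exponentially accurate averaging [9, 10]. To our knowledge the resulting laws for $\Lambda$ are new.

Section 2 fixes definitions and proves a growth estimate. Section 3 describes the potential and its two integrable approximations. Section 4 states and proves the results.

## 2 Background

### 2.1 Bounded and Unbounded Orbits

Let $H=\frac12(p_x^2+p_y^2)+V(x,y)$, where $V$ has a minimum $0$ at the origin. The *well* at energy $E$ is the component of $\{V\le E\}$ containing the origin. We write $\Sigma_E$ for the part of $\{H=E\}$ over the well, and $E_{\min}$ for the supremum of the energies at which the well is bounded. As in [8], energies are also written $E=E_{\min}(1-n/100)$.

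We use polar coordinates $(r,\varphi)$, and put $L=xp_y-yp_x$ and $N=\frac12(x^2+y^2+p_x^2+p_y^2)$. Brackets $\langle\cdot\rangle$ denote time averages.

### 2.2 Averaging

We need the following result of Neishtadt [9], in the form used at an elliptic equilibrium [10].

**Averaging theorem.** *Let $g,f$ be real analytic on a fixed complex neighborhood of a ball, with $\{N,g\}=0$, $g=O(E)$ and $f=O(E^3)$. For small $E$, a near-identity canonical map takes $N+g+f$ to $N+g+g_1+f_1$ on a slightly smaller fixed neighborhood. Here $\{N,g_1\}=0$, $g_1=O(E^3)$ and $f_1=O(\exp(-c/E))$ for some $c>0$.*

### 2.3 Lyapunov Characteristic Exponents

Let $\phi^t$ be the flow on a compact $\Sigma_E$. We study the largest Lyapunov characteristic exponent (LCE) of any orbit,
$$\Lambda=\sup_{z\in\Sigma_E}\ \limsup_{t\to\infty}\frac1t\log\|D\phi^t(z)\|.$$
It also bounds the topological entropy, by Ruelle's inequality [11] and the variational principle. By submultiplicativity, for any continuous norm and any $t_0>0$,
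$$\Lambda\le \frac1{t_0}\log\sup_{\Sigma_E}\|D\phi^{t_0}\|.\tag{1}$$

For a function $h$ on a surface, put
$$\lambda(z)=\sqrt{\max\{0,-\det\operatorname{Hess}h(z)\}},\qquad \lambda_\mu=\sup_{|\nabla h(z)|\le\mu}\lambda(z).$$

**Lemma 1.** *Let $h$ be a Hamiltonian on the unit sphere or a flat cylinder, with flow $g^\tau$. Suppose its second and third derivatives are bounded by $M$, and $|\nabla h|$ varies by at most $M$ along each orbit. Then for $S\ge2$ and $\mu=S^{-4}$,*
$$\|Dg^\tau\|\le C S^{11}\exp(\lambda_\mu\tau)\qquad(0\le\tau\le S),$$
*where $C$ depends only on $M$.*

*Proof.* Let $X$ be the Hamiltonian vector field. In a parallel frame along an orbit, the variational equation is $v'=A(\tau)v$. The matrix $A$ is bounded and traceless, $\det A=\det\operatorname{Hess}h$, and $|A'|\le C|X|$. One solution is $v=X$.

Consider a time interval of length $\sigma\le S$ on which $|X|\le\mu$. There $A$ is within $CS^{-3}$ of one of its values $A_0$, and $\|\exp(\tau A_0)\|\le C(1+|\tau|)\exp(\lambda_\mu|\tau|)$. By Gronwall's inequality, solutions grow by at most $CS\exp(\lambda_\mu\sigma)$ in either time direction. This settles the case of an equilibrium.

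On any other orbit, for $\tau,\tau'\in[0,S]$,
$$|X(\tau)|/|X(\tau')|\le CS^5\exp(\lambda_\mu|\tau-\tau'|).$$
To see this, follow the orbit from $\tau'$ toward $\tau$ until $|X|\ge\mu$ first holds. After that, $|X|$ can grow only by the factor $1+M/\mu$.

In the orthonormal frame whose first vector is $X/|X|$, the fundamental matrix is triangular. Its diagonal entries are $(|X(\tau)|/|X(0)|)^{\pm1}$. Its remaining entry is at most
$$C\int_0^\tau\frac{|X(\tau)|}{|X(\tau')|}\,\frac{|X(0)|}{|X(\tau')|}\,d\tau'\le CS^{11}\exp(\lambda_\mu\tau).\qquad\blacksquare$$

## 3 Generalized Hénon-Heiles Potential

For $\alpha,\delta\ge0$, the GHH potential is $V=\frac12r^2+V_3+\dots+V_7$, where
$$V_3=x^2y-\tfrac13y^3,\qquad V_4=-\delta r^4+\beta y^4,\qquad V_5=\delta(x^4y+x^2y^3-y^5),$$
$$V_6=\alpha(2x^6+x^4y^2+x^2y^4+2y^6),\qquad V_7=2\alpha y(x^6+x^4y^2+x^2y^4+y^6).$$

Two values of $\beta$ occur, and we treat both.

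- **$\beta=2\delta$** is the Hamiltonian displayed in [8], which contains $-\delta y^4(y-1)$.
- **$\beta=0$** is what the substitutions listed in [8] produce, namely $-\delta y^4(y+1)$. For $\alpha=0$ this is the system of [4].

The table of thresholds in [8] belongs to the first choice. At $\alpha=0$, $\delta=1$ it gives $0.0323$, while [4] gives $0.0268$.

### 3.1 Low Energy

Put $\sigma_1=\frac12(x^2+p_x^2-y^2-p_y^2)$ and $\sigma_2=xy+p_xp_y$. For fixed $N$, the harmonic ellipses form the sphere $\sigma_1^2+\sigma_2^2+L^2=N^2$. It has canonical coordinates $(\varphi,L)$, where $\varphi$ is the direction of the major axis and $\sigma_1=\sqrt{N^2-L^2}\cos2\varphi$.

Let $H\circ\Phi=N+K_4+K_6+O(8)$ be the Birkhoff normal form, with $\Phi$ respecting time reversal and the reflection $x\to-x$. Then $K_6$ is even in $L$ and in $\varphi$. Put $P(\varphi)=K_6|_{N=1,L=0}$.

**Lemma 2.** *We have*
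$$K_4=-\left(\tfrac5{12}+\tfrac32\delta\right)N^2+\tfrac12\left(\tfrac76+\delta\right)L^2+\tfrac38\beta(N-\sigma_1)^2,\tag{2}$$
$$-P''(0)=14+25\alpha+\tfrac{205}3\delta-\tfrac{26}3\beta.\tag{3}$$
*If $\beta=0$, then up to a constant*
$$P=\tfrac{161}{96}\delta\cos2\varphi+\left(\tfrac{25}{16}\alpha-\tfrac78\delta\right)\cos4\varphi+\left(\tfrac7{18}+\tfrac{605}{288}\delta\right)\cos6\varphi.\tag{4}$$

*Proof.* Let $G$ multiply the $k$-th time harmonic by $1/(1-k^2)$ for $k\ne\pm1$. Second-order averaging gives $K_4=\langle V_4-\frac12\nabla V_3\cdot G\nabla V_3\rangle$.

On the ellipse $z=x+iy=z_+e^{it}+z_-e^{-it}$ we have $N=|z_+|^2+|z_-|^2$, $L=|z_+|^2-|z_-|^2$ and $\nabla V_3=i\bar z^2$. The cubic term therefore contributes
$$-2|z_+z_-|^2+\tfrac16(|z_+|^4+|z_-|^4)=-\tfrac5{12}N^2+\tfrac7{12}L^2.$$
Also $\langle r^4\rangle=\frac12(3N^2-L^2)$ and $\langle y^4\rangle=\frac38(N-\sigma_1)^2$. This proves (2).

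We obtain $P$ from the action. Let $\zeta=\varepsilon(\cos\varphi,\sin\varphi)$, so that $N=\varepsilon^2/2$, and let $\omega=1+\partial_NK_4$ at the phase point $(\zeta,0)$. Consider $\langle V(q)-\frac12\omega^2|\dot q|^2\rangle$ for $q=\zeta\cos t+w$. Let $\mathcal A(\zeta)$ be its stationary value over small, even, $2\pi$-periodic $w$ with no first harmonic.

The loop $(q,p)=\Phi(\zeta\cos t,-\zeta\sin t)$ has $q$ even. Since $\Phi$ is symplectic,
$$\langle H-\omega p\cdot\dot q\rangle=(1-\omega)N+K_4+K_6+O(\varepsilon^7).$$
On $L=0$ we have $\partial_LK_4=0$ and $\partial_\varphi K_4=O(\beta\varepsilon^4|\varphi|^3)$. So this loop, run at frequency $\omega$, solves Hamilton's equations up to an error $\rho=O(\varepsilon^5+\beta\varepsilon^3|\varphi|^3)$.

By stationarity, replacing $p$ by $\omega\dot q$, and the other harmonics of $q$ by the stationary $w$, changes the left side by $O(\rho^2)$. The first harmonic of $q$ is $\zeta+O(\varepsilon^3)$, and replacing it by $\zeta$ costs $O(\rho\varepsilon^3+\varepsilon^8)$. Hence
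$$\mathcal A(\zeta)=(1-\omega)N+K_4+K_6+O(\varepsilon^7+\beta\varepsilon^6|\varphi|^3).$$

Now expand $\mathcal A$. We have $|\nabla V_3|=r^2$ and $\omega-1=\varepsilon^2(\text{const}+O(\beta\varphi^4))$. So the dependence on $\omega$ contributes only a constant and $O(\beta\varphi^4)$ at sixth order. The quadratic part of $w$ is $w_2=-\gamma(t)\nabla V_3(\zeta)$, with $\gamma=\frac12-\frac16\cos2t$. The other sixth-order terms are
$$\left\langle V_6+\nabla V_5\cdot w_2+\tfrac12V_4''(w_2,w_2)+V_3(w_2)\right\rangle+\tfrac1{32}\left|(\tfrac16-\delta)\varepsilon^2\zeta+(0,\beta\zeta_2^3)\right|^2,$$
where $V_4,V_5,V_6$ and their derivatives are evaluated at $\zeta\cos t$. The last term comes from the third harmonic of $\nabla V_4+V_3''w_2$, and it is also a constant plus $O(\beta\varphi^4)$.

We use $\langle\cos^6t\rangle=\frac5{16}$, $\langle\gamma\cos^4t\rangle=\langle\gamma^3\rangle=\frac7{48}$, $\langle\gamma^2\cos^2t\rangle=\frac{13}{144}$, and
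$$\nabla V_5\cdot\nabla V_3=\delta(x^6+10x^4y^2-4x^2y^4+5y^6).$$
Up to constants, the coefficients of $\varepsilon^6$ are as follows.

| Term | Coefficient |
|---|---|
| $\langle V_6\rangle$ | $\frac{25}{128}\alpha\cos4\varphi$ |
| $\langle\nabla V_5\cdot w_2\rangle$ | $\frac7{768}\delta(23\cos2\varphi-12\cos4\varphi+9\cos6\varphi)$ |
| $\frac12\langle V_4''(w_2,w_2)\rangle$ | $\frac{13}{72}\delta\cos6\varphi+\frac{13}{24}\beta\sin^2\varphi\cos^22\varphi$ |
| $\langle V_3(w_2)\rangle$ | $\frac7{144}\cos6\varphi$ |

Adding these and using $\varepsilon^6=8N^3$ gives (3) and (4). $\blacksquare$

### 3.2 Large $\delta$

Let $\beta=0$. Multiply positions and momenta by $\sqrt\delta$ and the energy by $\delta$. This leaves time and $\Lambda$ unchanged. With $\nu=\sqrt{\delta+\alpha}/\delta$, the Hamiltonian becomes
$$H_0+\delta^{-1/2}U+\alpha\delta^{-2}r^6\left(\tfrac{11}8+\tfrac58\cos4\varphi\right)+O(\nu^3),\tag{5}$$
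where
$$H_0=\tfrac12|p|^2+\tfrac12r^2-r^4,\qquad U=\tfrac13r^3\sin3\varphi+r^5f(\varphi),\qquad f=\sin\varphi\,(\cos^2\varphi-\sin^4\varphi).$$

The rim of the well of $H_0$ is at $r=\frac12$ and has height $\frac1{16}$. We work in $\mathcal U=\{0<H_0<\frac1{16},\ r<\frac12\}$. Write $\phi_0^t$ for the flow of $H_0$ and $R_\theta$ for rotation by $\theta$.

For $0<e<\frac1{16}$, let $s(t)$ be the radial oscillation $\ddot s=-s+4s^3$ of energy $e$, and put $m_j=\langle s^j\rangle$.

**Lemma 3.** *On $\mathcal U$ there are analytic functions $T(H_0,L)>0$ and $\varpi(H_0,L)$ such that $\phi_0^{T}=R_{\pi+T\varpi}$. They satisfy*
$$0<|T\varpi|<\pi/5\quad(L\ne0),\qquad \varpi(e,0)=0,\qquad \partial_L\varpi(e,0)=m_2/e.$$

*Proof.* On $H_0=e$, the variable $u=r^2$ obeys
$$\dot u^2=8u^3-4u^2+8eu-4L^2=8(u-u_1)(u_2-u)(u_3-u),$$
with $0\le u_1\le u_2<\frac14<u_3$. Let $T$ be the period of $u$, put $\rho=\sqrt{1-u/u_3}$, and define
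$$\varpi=L\left\langle\frac{1-\rho}u\right\rangle=L\left\langle\frac1{u_3(1+\rho)}\right\rangle.$$
The substitution $2u=u_1+u_2+(u_2-u_1)\cos\psi$ shows that $T$ and $\varpi$ are analytic, including at circular orbits.

Suppose $L>0$ and $u_1<u_2$. Since $u_1u_2u_3=L^2/2$, the angle swept in time $T$ is $\pi\int\rho^{-1}d\mathsf m$, where
$$d\mathsf m=\frac{\sqrt{u_1u_2}\,du}{\pi u\sqrt{(u-u_1)(u_2-u)}}$$
is a probability measure with mean $\sqrt{u_1u_2}$. This angle equals $\pi+T\varpi$. The other orbits follow by reflection and continuity.

The roots have sum $\frac12$, and their pairwise products have sum $e$. So $e<\frac1{16}$ gives $(u_3-u_1-u_2)^2>4u_1u_2$, and hence $\sqrt{u_1}+\sqrt{u_2}<\sqrt{u_3}$. Write $\sqrt{u_2/u_3}=2\xi/(1+\xi^2)$ with $0<\xi<1$. Convexity of $\rho^{-1}$ on $[0,u_2]$ gives
$$0<\frac{T\varpi}\pi\le\sqrt{\frac{u_1}{u_2}}\left[\Big(1-\frac{u_2}{u_3}\Big)^{-1/2}-1\right]<\frac{(1-\xi)^2}{2\xi}\cdot\frac{2\xi^2}{1-\xi^2}=\frac{\xi(1-\xi)}{1+\xi}<\frac15.$$
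The last step is $5\xi^2-4\xi+1>0$.

Finally, let $L=0$. The smooth periodic function $(1-\rho^{-1})\dot s/s$ has time derivative $2u-2e(1-\rho)/u$. Therefore $\langle(1-\rho)/u\rangle=m_2/e$. $\blacksquare$

For the radial orbit, with $u=s^2$ and $T=T(e,0)$, define
$$D_\parallel=\partial_t^2+1-12u,\qquad D_\perp=\partial_t^2+1-4u.$$
These operators annihilate the $T$-antiperiodic functions $\dot s$ and $s$ respectively. Their Floquet multipliers are thus $-1$, so they have inverses $G_\parallel,G_\perp$ on $T$-periodic functions. Put
$$F_\parallel=u\sin3\varphi+5u^2f(\varphi),\qquad F_\perp=u\cos3\varphi+u^2f'(\varphi),$$
$$Q_a(\varphi)=-\tfrac12\left\langle F_\parallel G_\parallel F_\parallel+F_\perp G_\perp F_\perp\right\rangle+\tfrac58a\,m_6\cos4\varphi.\tag{6}$$
This is an even trigonometric polynomial in $\varphi$.

## 4 Results

We first locate the threshold for $\beta=0$ and large $\delta$. On the ray $x=-y=t\ge0$, the inequality $6t^2-8t^3\le\frac12$ gives $V\le t^2-(4\delta-\alpha/2)t^4$. Hence $E_{\min}\le1/(16\delta-2\alpha)$ when $\alpha<8\delta$. Together with (5), this shows that $\delta E_{\min}\to\frac1{16}$ when $\alpha=o(\delta)$.

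In that regime, fixing $n$ amounts to fixing $e=\lim\delta E=(1-n/100)/16$. Whenever $\nu\to0$, the value $\frac1{16}$ is the limiting scaled height of the rim of the central well.

For a trigonometric polynomial $W$, write
$$\mathcal M(W)=\max\{-W''(\varphi):W'(\varphi)=0\}.$$

**Theorem 1.** *Fix $\alpha,\delta\ge0$ and let $E\to0$.*

*(a) If $\beta=2\delta$, then*
$$\Lambda/E\to\sqrt{2\delta\max\{7-12\delta,\,0\}}.$$

*(b) If $\beta=2\delta$, and $\delta=0$ or $\delta>7/12$, then*
$$\Lambda/E^{3/2}\to\sqrt{\tfrac16(7+6\delta)(14+51\delta+25\alpha)}.$$

*(c) If $\beta=0$, then $\Lambda/E^{3/2}\to\sqrt{(\frac76+\delta)\mathcal M(P)}>0$, with $P$ given by (4).*

**Theorem 2.** *Let $\beta=0$ and $0<e<\frac1{16}$. Let $\delta\to\infty$ with $\delta E\to e$ and $\alpha/\delta^2\to0$.*

*(a) If $\alpha/\delta\to a<\infty$, then $\sqrt\delta\,\Lambda\to\Gamma(a,e)$, where*
$$\Gamma^2=\frac{m_2}e\,\mathcal M(Q_a)\ \ge\ \frac{m_2}e\left[\frac{14(4e\,m_4-m_6)}{3(1-16e)}+10a\,m_6\right]>0.$$
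*As $e\to\frac1{16}$, we have $\Gamma^2\ge c/\big((1-16e)\,|\log(1-16e)|\big)$ for some $c>0$.*

*(b) If $\alpha/\delta\to\infty$, then $\delta\Lambda/\sqrt\alpha\to\sqrt{10m_2m_6/e}$. This limit is strictly increasing in $e$.*

*Consequently, $\Lambda$ lies between two positive multiples of $\sqrt{\delta+\alpha}/\delta$.*

The three trends of [8] now take the following form.

1. **Energy.** At low energy, $\Lambda$ follows the increasing power laws of Theorem 1. For $\beta=0$ and bounded $\alpha$, the large-$\delta$ coefficient diverges at the threshold, at least like $(n|\log n|)^{-1/2}$.

2. **Fifth order.** For $\beta=0$, bounded $\alpha$ and every fixed $n\in(0,100)$, $\Lambda$ decays exactly like $\delta^{-1/2}$. The trend is nevertheless not a monotone law. For $\beta=2\delta$, switching on $\delta$ raises $\Lambda$ from order $E^{3/2}$ to order $E$. The coefficient of $E$ peaks at $\delta=7/24$ and vanishes from $\delta=7/12$ on. So at low energy the values $\delta=0.1$ and $0.5$ used in [8] exceed $\delta=0$ by an unbounded factor, whether $E$ or $n$ is held fixed.

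3. **Seventh order.** The coefficient in Theorem 1(b) increases strictly with $\alpha$, and Theorem 2(b) gives growth like $\sqrt\alpha$. For $\beta=2\delta$ and $0<\delta<7/12$, $\alpha$ has no leading-order effect at fixed low energy. For $\beta=0$ the trend can even reverse at fixed low energy. Indeed, (4) is a cubic in $\cos2\varphi$, and solving for its critical points at $\delta=1$ gives $\mathcal M(P)\approx90.4$ for $\alpha=0$ and $89.4$ for $\alpha=0.1$.

Both theorems are asymptotic, and the regime near the threshold remains open for $\beta=2\delta$. They determine the largest exponent, not the volume of the chaotic region.

### 4.1 Proof of Theorem 1

Rescale the variables by $\sqrt E$ and the Hamiltonian by $E$. Lemma 2 and the averaging theorem turn the Hamiltonian into
$$N+EK+O(\exp(-c/E)),\qquad K=K_4+EK_6+O(E^2),\qquad\{N,K\}=0.$$
On the energy level, $N=1+O(E)$. We compute with $N=1$, which changes the terms below only by factors $1+O(E)$.

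*Upper bound.* The flow of $N$ is an isometry commuting with the flow of $K$. Gronwall's inequality therefore applies with Lipschitz constant $O(E)$. For small $c_1$, the true flow and its derivative stay exponentially close to those of $N+EK$ for $t\le c_1/E^2$.

In the slow time $\tau=Et$, the flow of $K$ projects to a Hamiltonian flow on the sphere. Apply Lemma 1 to it with $S=c_1/E$. In four dimensions, the variation of $N$ is constant and only forces the variation on the sphere. The variation along the $N$-orbits is an integral of the other components. These two directions cost only further powers of $S$. By (1),
$$\Lambda\le E\lambda_\mu+O(E^2|\log E|),\qquad\mu=O(E^4).\tag{7}$$
At the points where $|\nabla K|\le\mu$, we may compute $\lambda^2$ from the Hessian of $K$ in the canonical coordinates $(\varphi,L)$, with error $O(\mu)$.

*Lower bound.* A saddle of $K$ with $\lambda\ge c\sqrt E$ gives a periodic orbit of $N+EK$ with exponent $E\lambda$. Its multipliers differ from $1$ by at least a constant times $E^{3/2}$. By the implicit function theorem, applied to the Poincaré map, it survives the exponentially small remainder. Hence
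$$\Lambda\ge E\lambda(1-o(1)).\tag{8}$$

It remains to examine the points with $|\nabla K|\le\mu$. They accumulate only at critical points of $K_4$. Put $A=\frac76+\delta$.

*The case $\beta=0$.* The critical set of $K_4$ consists of two nondegenerate maxima $L=\pm1$, near which $\lambda=0$, and the circle $L=0$. Near this circle, $|\nabla K|\le\mu$ forces $L=O(E^2)$ and $P'(\varphi)=O(E)$. There
$$-\det\operatorname{Hess}K=-AE\,P''(\varphi)+O(E^2).$$
So $\limsup\lambda_\mu^2/E\le A\,\mathcal M(P)$.

By (3), $\mathcal M(P)>0$. The critical point attaining it is therefore nondegenerate, and it continues to a saddle of $K$. Now (7) and (8) give (c). For $\delta=0$, (4) gives $\mathcal M(P)=14+25\alpha$, which proves (a) and (b) in that case.

*The case $\beta=2\delta>0$.* Up to a constant,
$$K_4=\tfrac12AL^2+\tfrac34\delta(1-\sigma_1)^2.$$
Lagrange multipliers show that its critical points are the following:

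- the degenerate minimum $\sigma_1=1$;
- the point $\sigma_1=-1$;
- only for $\delta<7/12$, two maxima with $\sigma_2=0$ and $\sigma_1=-9\delta/(7-3\delta)$.

At $\sigma_1=-1$, the quadratic part of $K_4$ is
$$\left(\tfrac7{12}-\delta\right)L^2-6\delta\left(\varphi-\tfrac\pi2\right)^2.$$
So $-\det\operatorname{Hess}K_4=2\delta(7-12\delta)$ there, while $\lambda=0$ at the extrema. With (7) and (8), this proves (a).

Now let $\delta>7/12$. Then $\sigma_1=-1$ is a nondegenerate maximum, so only a neighborhood of $\varphi=L=0$ matters. By (3), $B:=-P''(0)=14+51\delta+25\alpha$.

Since $K_4$ and $K_6$ are even in $L$, the condition $|\nabla K|\le\mu$ forces $L=O(E^2)$. It then gives
$$12\delta\varphi^3(1+o(1))-BE\varphi(1+o(1))=O(E^2).$$
Thus $\varphi^2/E$ approaches $0$ or $B/(12\delta)$. At these points,
$$K_{LL}=A+o(1),\qquad K_{\varphi L}=O(E^2),\qquad K_{\varphi\varphi}=36\delta\varphi^2-BE+o(E).$$
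In the second alternative the Hessian is positive definite. In the first, $\lambda^2=ABE(1+o(1))$. The implicit function theorem in the variable $\varphi/\sqrt E$ supplies a saddle of the first kind. Now (7) and (8) give (b). $\blacksquare$

### 4.2 Proof of Theorem 2

We may assume that $\delta/(\delta+\alpha)\to b\in[0,1]$. Put
$$\kappa=m_2/e,\qquad W=bQ_0+\tfrac58(1-b)m_6\cos4\varphi.$$
Steps 1–3 prove that
$$\Lambda/\nu\to\sqrt{\kappa\,\mathcal M(W)}.\tag{9}$$
This contains both limit formulas, with $b=1/(1+a)$ in (a) and $b=0$ in (b).

**Step 1: removing the first-order term.** Split $U=\sum U_k$ into rotational harmonics, with $k=\pm1,\pm3,\pm5$. Put $\Theta=\pi+T\varpi$. By Lemma 3, $e^{ik\Theta}\ne1$ throughout $\mathcal U$ for these $k$. So
$$\chi(z)=\sum_k\frac1{e^{ik\Theta}-1}\int_0^TU_k(\phi_0^tz)\,dt$$
is smooth, and its derivative along $\phi_0^t$ is $U$.

The time-$\delta^{-1/2}$ map of the Hamiltonian field $X_\chi$ turns (5) into
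$$H_0+\nu^2F+O(\nu^3),\qquad F=\frac{\delta}{\delta+\alpha}\cdot\tfrac12\,dU(X_\chi)+\frac{\alpha}{\delta+\alpha}\,r^6\left(\tfrac{11}8+\tfrac58\cos4\varphi\right).$$
The function $F$ has only even rotational harmonics, with $|k|\le10$.

We compute its average over a radial orbit of direction $\varphi$. Along that orbit, the position component of $X_\chi$ solves the variational equation forced by $-\nabla U$. It is $T$-periodic, because $\chi$ is odd under $z\to-z$ and $\phi_0^Tz=-z$. Its parallel and normal components are therefore $-G_\parallel F_\parallel$ and $-G_\perp F_\perp$. By (6), the average of $F$ tends to $W(\varphi)$ plus a constant.

**Step 2: the upper bound.** By Lemma 3, the fields $Y_1=(T/\pi)(X_{H_0}-\varpi X_L)$ and $Y_2=X_L$ commute and have $2\pi$-periodic flows. Choose a metric invariant under both. For $v$ tangent to the energy level, set
$$w=dL(v)/\nu,\qquad |v|_\nu=|v|+|w|.$$
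Use the slow time $\tau=\nu t$.

We have $X_{H_0}=(\pi/T)Y_1+\varpi Y_2$, with coefficients depending only on $(H_0,L)$. Also $dH_0(v)=O(\nu^2)|v|$. It follows that
$$\frac{d|v|}{d\tau}\le C|w|+O(\nu)|v|.\tag{10}$$

Fix $S\ge2$. Let $\lambda_\mu$ refer to the pendulum $h=\frac12\kappa\ell^2+W(\varphi)$, with $\mu=S^{-4}$. We claim that
$$\limsup\ \sup_z\|D\phi^{S/\nu}(z)\|_\nu\le CS^{12}\exp(\lambda_\mu S),\tag{11}$$
with $C$ independent of $S$. It suffices to consider sequences of initial points whose angular momenta converge to some $L_*$. During the time $S/\nu$, $L$ changes only by $O(\nu)$.

*Suppose $L_*\ne0$.* Near $L=L_*$, Lemma 3 gives $e^{ik\Theta}\ne1$ for even $k$ with $0<|k|\le10$. The formula of Step 1 then removes all nonzero harmonics of $F$, by a map within $O(\nu^2)$ of the identity. This changes $|\cdot|_\nu$ by a factor $1+O(\nu)$.

Now $\dot L=O(\nu^3)$ in $C^1$, so $dw/d\tau=O(\nu)|v|$. With (10), the limiting growth is at most $CS$. This argument includes the circular orbits.

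*Suppose $L_*=0$.* Use angles $(\vartheta,\varphi)$ with $Y_1=\partial_\vartheta$ and $Y_2=\partial_\varphi$, and put $\ell=L/\nu$. On the energy level,
$$\vartheta'=\frac\pi{\nu T}+O(\nu),\qquad\varphi'=\frac\varpi\nu+O(\nu),\qquad\ell'=-F_\varphi+O(\nu).$$
Up to coefficients tending to zero, the variational equations are
$$v_\vartheta'=c_2w,\qquad v_\varphi'=\kappa w,\qquad w'=-F_{\varphi\varphi}v_\varphi-F_{\varphi\vartheta}v_\vartheta,$$
where $c_2$ is a constant. The coefficients are bounded, so their weak convergence implies uniform convergence of the fundamental matrices. Passing to a subsequence leaves two possibilities.

- If $\ell(0)$ converges, we average over the fast angle $\vartheta$. Then $(\varphi,\ell)$ converges to an orbit of $h$, while $F_{\varphi\varphi}\rightharpoonup W''(\varphi(\tau))$ and $F_{\varphi\vartheta}\rightharpoonup0$. Lemma 1, with one more integration for $v_\vartheta$, gives (11).
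- If $|\ell(0)|\to\infty$, every phase $j\vartheta+k\varphi$ with $k\ne0$ has speed tending to infinity. The ratio of this speed to its initial value tends uniformly to $1$. Hence both coefficients converge weakly to $0$, and the limiting growth is at most $CS$.

This proves (11). Apply (1) and then let $S\to\infty$. Since $\lambda_\mu\to\sqrt{\kappa\mathcal M(W)}$, we obtain the upper bound in (9).

**Step 3: the lower bound.** For bounded $\ell$, the Poincaré map from $\vartheta=0$ to $\vartheta=2\pi$ is
$$(\varphi,\ell)\mapsto(\varphi,\ell)+2T\nu\,\big(\kappa\ell,\,-W'(\varphi)\big)+o(\nu)$$
in $C^1$. By the implicit function theorem, each nondegenerate maximum of $W$ gives a hyperbolic periodic orbit with exponent $\nu(\sqrt{-\kappa W''}+o(1))$. This completes (9).

**Step 4: positivity at every energy.** For $i,j\in\{1,2\}$, put $g_{ij}=\langle u^iG_\parallel u^j\rangle$ and $\tilde g_{ij}=\langle u^iG_\perp u^j\rangle$. Since $f=\varphi-\frac76\varphi^3+\cdots$, formula (6) gives
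$$-Q_0''(0)=9g_{11}+30g_{12}+25g_{22}-Z,\qquad Z=9\tilde g_{11}+16\tilde g_{12}+7\tilde g_{22}.$$
We show that $-Q_0''(0)>14g_{12}$.

First, $G_\parallel$ preserves positivity on even functions; this is an instance of the anti-maximum principle for Hill's equation. Put $t=0$ at the maximum of $s$, so that even $T$-periodic functions correspond to Neumann conditions on $[0,T/2]$. Let $y_1$ solve $D_\parallel y_1=0$ with $y_1(0)=1$ and $\dot y_1(0)=0$. Sturm comparison with $D_\perp s=0$ gives $y_1>0$ on $[0,T/2]$.

The solution $y_2=-\dot s\ge0$ satisfies the Neumann condition at $T/2$, and the Wronskian of $y_1,y_2$ is $-\ddot s(0)>0$. The Green kernel is $y_1(\min\{t,t'\})\,y_2(\max\{t,t'\})$ divided by this Wronskian, so it is nonnegative. In particular, all $g_{ij}>0$.

Second, for every nonzero even function $k\ge0$,
$$\langle kG_\perp k\rangle<\langle kG_\parallel k\rangle.\tag{12}$$
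The antiperiodic solution $s$ has one zero in each interval of length $T$. By the ordering of periodic and antiperiodic eigenvalues, $D_\perp$ has exactly one positive periodic eigenvalue. For $y=G_\parallel k$ we have
$$\langle yD_\perp y\rangle=\langle ky\rangle+8\langle uy^2\rangle>\langle ky\rangle>0.$$
The reversed Cauchy–Schwarz inequality, valid for a form with one positive direction, gives $\langle kG_\perp k\rangle\le\langle ky\rangle^2/\langle yD_\perp y\rangle$. This proves (12).

Third, $\ddot u=4e-4u+12u^2$ implies
$$D_\parallel(4e-u)=3(1-16e)u,\qquad D_\perp(4e-u)=(3-16e)u-8u^2.$$
Inverting and pairing with $u^2$ gives
$$4e\,m_4-m_6=3(1-16e)g_{12}=(3-16e)\tilde g_{12}-8\tilde g_{22}.\tag{13}$$

If $\tilde g_{22}\ge0$, apply (12) to $u+u^2$ and to $u$. This yields
$$Z=8\langle(u+u^2)G_\perp(u+u^2)\rangle+\tilde g_{11}-\tilde g_{22}<9g_{11}+16g_{12}+8g_{22}.$$
If $\tilde g_{22}<0$, then (13) gives $\tilde g_{12}<g_{12}$, so $Z<9g_{11}+16g_{12}$.

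In both cases $-Q_0''(0)>14g_{12}>0$. Now $\mathcal M(Q_a)\ge-Q_a''(0)=-Q_0''(0)+10am_6$. Together with (13), this is the inequality in (a). It also shows that $\mathcal M(W)$ is bounded below by a positive constant for $b\in[0,1]$, which gives the two-sided estimate.

**Step 5: dependence on the energy.** On the radial orbit, $u_{2,3}=\frac14(1\mp\sqrt{1-16e})$ and $u_2u_3=e$. Thus $u\le u_2<4e$.

As $e\to\frac1{16}$, the time spent per period in $\frac1{16}\le u\le\frac18$ is bounded below, while $T=O(|\log(1-16e)|)$. So
$$4e\,m_4-m_6=\langle u^2(4e-u)\rangle\ge c/|\log(1-16e)|.$$

Finally, write $s=\sqrt{u_2}\sin\psi$. The time density in $\psi$ is proportional to $(1-(u_2/u_3)\sin^2\psi)^{-1/2}$. As $e$ increases, $u_2$ increases, $u_3$ decreases, and this density shifts toward larger $\sin^2\psi$. Hence $m_2/e=\langle\sin^2\psi\rangle/u_3$ and $m_6=u_2^3\langle\sin^6\psi\rangle$ both increase strictly. This proves the monotonicity in (b). It also bounds $m_2/e$ from below, which completes the divergence estimate in (a). $\blacksquare$
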